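\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,amstext}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\smax}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Hilbert geometries of finite type]{Hilbert geometries of finite type are bi-Lipschitz to hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Colbois--Verovic and Foertsch, the Hilbert geometry of a convex domain with positively curved $C^2$ boundary is bi-Lipschitz equivalent and roughly isometric to real hyperbolic space $\H^n$. On the other hand, Benoist found in every dimension $n\geq3$ Gromov hyperbolic Hilbert geometries which are not quasi-isometric to $\H^n$. We determine which convex domains with $C^\infty$ boundary are equivalent to $\H^n$ in any of these three senses: they are exactly the domains of finite type. In particular, every bounded convex domain with real-analytic boundary admits a bi-Lipschitz diffeomorphism onto $\H^n$ which changes distances by a bounded additive amount, and for $C^\infty$ boundaries Gromov hyperbolicity implies quasi-isometry to $\H^n$. We show that for $n\geq 3$ the last implication fails in every class $C^\ell$ with $\ell$ finite. The proof combines an anisotropic scaling to polynomial models with a quantitative stratification of the flat points of the boundary, and gives bi-Lipschitz coordinates for degenerate Hessian metrics of finite type.
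\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded convex domain. Two distinct points $a,b\in\Omega$ lie on a chord with endpoints $a',b'\in\partial\Omega$, labelled so that $a',a,b,b'$ appear in this order. Their {\sl Hilbert distance} is
$$d_\Omega(a,b)=\frac12\log\frac{|b-a'|\,|a-b'|}{|a-a'|\,|b-b'|}.$$
If $\Omega$ is an ellipsoid this is Klein's model of the hyperbolic space $\H^n$, and if $\Omega$ is a simplex it is a normed space. A basic problem of the subject is to recognize, from the shape of $\partial\Omega$, the Hilbert geometries which are equivalent to one of these two models. The problem can be posed for quasi-isometries, for bi-Lipschitz homeomorphisms, or for {\sl rough isometries}, that is, maps with coarsely dense image which change all distances by a bounded additive amount.

For the flat model the first two versions have been solved. The space $(\Omega,d_\Omega)$ is quasi-isometric to a normed space if and only if it is bi-Lipschitz equivalent to one, and this happens exactly when $\Omega$ is a polytope \cite{Bernig,CV11,Vernicos}. For the hyperbolic model the starting point is the following result.

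\begin{theorem}[Colbois--Verovic \cite{CV04}, Foertsch \cite{Foertsch}]\label{classical}
Assume that $\partial\Omega$ is of class $C^2$ and has positive Gaussian curvature. Then $(\Omega,d_\Omega)$ is bi-Lipschitz equivalent and roughly isometric to $\H^n$.
\end{theorem}

A necessary condition for being quasi-isometric to $\H^n$ is Gromov hyperbolicity. After work of Karlsson--Noskov \cite{KN}, the Gromov hyperbolic Hilbert geometries were characterized by Benoist \cite{Ben03}. His criterion allows the curvature to vanish, and it shows in particular that $(\Omega,d_\Omega)$ is Gromov hyperbolic whenever $\partial\Omega$ is real-analytic. In \cite{Ben06} Benoist proved that Gromov hyperbolicity implies quasi-isometry to $\H^n$ when $n=2$, and that it does not when $n\geq3$.

These results leave open which smoothly bounded domains are equivalent to $\H^n$. To our knowledge the answer was not known even for real-analytic boundaries. The difficulty can already be seen at a point where $\partial\Omega$ is the graph of $x_1^2+x_2^4$. The boundary caps of height $r^2$ have sides of length $r$ and $r^{1/2}$, so their eccentricity is unbounded, and no diffeomorphism of $\partial\Omega$ onto the sphere is the boundary map of a quasi-isometry. In this example the correct boundary map is $(x_1,x_2)\mapsto(x_1,x_2|x_2|)$. In general, however, the flat directions rotate from point to point, their orders of contact jump, and the set of flat points need not be a union of submanifolds.

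In this paper we solve the problem for $C^\infty$ boundaries in all dimensions. We say that $\Omega$ has {\sl finite type} if $\partial\Omega$ is of class $C^\infty$ and no line has contact of infinite order with it.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded convex domain with $C^\infty$ boundary. The following are equivalent:
\begin{enumerate}
\item $\Omega$ has finite type;
\item $(\Omega,d_\Omega)$ is Gromov hyperbolic;
\item $(\Omega,d_\Omega)$ is quasi-isometric to $\H^n$;
\item there exist a diffeomorphism $\Phi\colon\Omega\to\H^n$ and $C\geq1$ such that, for all $a,b\in\Omega$,
\begin{gather*}
C^{-1}d_\Omega(a,b)\leq d_{\H^n}(\Phi(a),\Phi(b))\leq C\,d_\Omega(a,b),\\
|d_{\H^n}(\Phi(a),\Phi(b))-d_\Omega(a,b)|\leq C.
\end{gather*}
\end{enumerate}
In particular, {\rm(4)} holds for every bounded convex domain with real-analytic boundary.
\end{theorem}

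The equivalence of (1) and (2) belongs to Benoist's theory, and so does (3) when $n=2$. Our contribution is the implication $(1)\Rightarrow(4)$. Notice that a single map gives both conclusions of Theorem \ref{classical}, and that the distance is not rescaled by any factor depending on the type.

The smoothness hypothesis is essential: the examples of \cite{Ben06} do not exist in the class $C^\infty$, but they exist in all lower classes.

\begin{theorem}\label{sharp}
For all integers $n\geq3$ and $\ell\geq1$ there exists a bounded convex domain $\Omega\subset\R^n$ with $C^\ell$ boundary such that $(\Omega,d_\Omega)$ is Gromov hyperbolic and is not quasi-isometric to $\H^n$.
\end{theorem}

Theorem \ref{main} rests on a parametrization theorem for convex functions. After a projective transformation $\Omega$ is the epigraph of a function $\varphi\colon\R^{n-1}\to\R$, and its Hilbert distance is governed by the quasi-distance
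$$\varrho(x,y)=\big(\varphi(y)-\varphi(x)-d\varphi_x(y-x)\big)^{1/2},$$
whose infinitesimal form is the degenerate Riemannian metric $\frac12\Hess\varphi$. We construct a homeomorphism $F$ of $\R^{n-1}$ such that $|F(x)-F(y)|$ is comparable to $\varrho(x,y)$ (Corollary \ref{bregman}). Such a map has to be built by hand, since the usual metric and topological conditions do not guarantee the existence of bi-Lipschitz coordinates, as shown by Semmes \cite{Semmes}.

We now describe the method and its sources. We use the description of the caps of a convex hypersurface of finite type due to Bruna--Nagel--Wainger \cite{BNW}, and we rescale them to obtain polynomial models. The weighted homogeneous ones are the models of Schulz \cite{Schulz}. The volume of a cap is comparable to a piecewise monomial function of its height. This is an analogue of the Nagel--Stein--Wainger formula \cite{NSW}, and we prove it with invariant theory, in the manner of Gressman \cite{Gressman}. The breaking points define finitely many regularity scales, in the spirit of the quantitative stratification of Cheeger--Naber \cite{CN}. Between two consecutive scales convexity forces the flat points to lie, coarsely, on a Lipschitz graph over the directions of positive curvature. Along this graph we straighten the metric by an explicit map, and $\Phi$ is a composition of finitely many layers of such maps.

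\section{Preliminaries}

Throughout the paper the following conventions are in force.
\begin{itemize}
\item We set $k:=n-1$ and $\U:=\R^k\times(0,\infty)$. We identify $\H^n$ with $\U$ endowed with the metric $(|dx|^2+dr^2)/r^2$.
\item $\partial^l_v\varphi(x)$ is the $l$-th derivative at $t=0$ of $t\mapsto\varphi(x+tv)$.
\item $A\lesssim B$ means that $A\leq CB$ for a constant $C$ depending only on the function $\varphi$ under consideration, and $A\approx B$ means $A\lesssim B\lesssim A$. In an implication between two such estimates, the constant of the conclusion may depend on that of the hypothesis.
\item A {\sl quasi-distance} is a function $\varrho\geq0$ vanishing exactly on the diagonal, such that $\varrho(x,y)\approx\varrho(y,x)$ and $\varrho(x,z)\lesssim\varrho(x,y)+\varrho(y,z)$.
\end{itemize}

The Hilbert distance is projectively invariant, and it is defined on every convex domain containing no line. It is the length distance of the Finsler norm
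$$\mathcal F_\Omega(a,w)=\frac12\Big(\frac1{t_+}+\frac1{t_-}\Big),\qquad t_\pm:=\sup\{t>0: a\pm tw\in\Omega\}.$$
We also recall Birkhoff's formula
\begin{equation}\label{birkhoff}
d_\Omega(a,b)=\frac12\log\sup_\lambda\frac{\lambda(b)}{\lambda(a)}+\frac12\log\sup_\lambda\frac{\lambda(a)}{\lambda(b)},
\end{equation}
where $\lambda$ ranges over the affine functions which are positive on $\Omega$.

\begin{definition}
Let $\varphi\colon\R^k\to\R$ be a strictly convex $C^1$ function of superlinear growth. We denote its open epigraph by $\Omega_\varphi$, and we identify $(x,r)\in\U$ with the point $(x,\varphi(x)+r^2)\in\Omega_\varphi$. We set
$$\varrho(x,y):=\big(\varphi(y)-\varphi(x)-d\varphi_x(y-x)\big)^{1/2},\qquad B(x,r):=\{y:\varrho(x,y)<r\}.$$
The sets $B(x,r)$ are open and convex.
\end{definition}

If $\varphi(x)=|x|^2$, then $\varrho$ is the Euclidean distance and this identification is an isometry between $\H^n$ and $\Omega_\varphi$. The following estimate has the same form as the one of Balogh--Bonk \cite{BaBo} for the Kobayashi distance.

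\begin{lemma}\label{distance}
Assume that $\varrho$ is a quasi-distance. Then
\begin{equation}\label{distformula}
d_{\Omega_\varphi}\big((x,r),(y,s)\big)=\log\frac{(\varrho(x,y)+r+s)^2}{rs}+O(1),
\end{equation}
and $\Omega_\varphi$ is Gromov hyperbolic.
\end{lemma}

\begin{proof}
Let $a=(x,r)$, $b=(y,s)$ and $R(a,b):=\varrho(x,y)+r+s$. Up to a positive factor, an affine function which is positive on $\Omega_\varphi$ is either constant or of the form $(x,r)\mapsto\varrho(z,x)^2+r^2+c$, with $z\in\R^k$ and $c\geq0$. Since $\varrho(z,y)\lesssim\varrho(z,x)+\varrho(x,y)$, we have $\lambda(b)/\lambda(a)\lesssim R(a,b)^2/r^2$ for all such $\lambda$. The constant function and the function with $z=x$, $c=0$ show that the supremum is also $\gtrsim R(a,b)^2/r^2$. Now \eqref{distformula} follows from \eqref{birkhoff}.

Given four points, write $R_{ij}=R(a_i,a_j)$. If $R_{13}$ is the smallest among $R_{13},R_{14},R_{23},R_{24}$, then $R_{12}\lesssim R_{23}$ and $R_{34}\lesssim R_{14}$. The other cases are symmetric, so $R_{12}R_{34}\lesssim\max\{R_{13}R_{24},R_{14}R_{23}\}$. By \eqref{distformula} this is Gromov's four-point condition.
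\end{proof}

\begin{definition}
A convex function $\varphi\in C^\infty(\R^k)$ is {\sl normalized of finite type} if
\begin{itemize}
\item[(N1)] each derivative of $\varphi$ of order at least $2$ is bounded, and $\Hess\varphi$ is uniformly positive definite outside a compact set;
\item[(N2)] there exists $m\geq3$ such that $\sum_{l=2}^m|\partial_v^l\varphi(x)|\gtrsim1$ for all $x\in\R^k$ and $|v|=1$.
\end{itemize}
\end{definition}

\begin{lemma}\label{normalform}
Every bounded convex domain of finite type is projectively equivalent to $\Omega_\varphi$, where $\varphi$ is normalized of finite type.
\end{lemma}

\begin{proof}
A boundary point at maximal distance from a given point has positive curvature. Choose affine coordinates $(u,t)$ centered there, such that $\Omega\subset\{t>0\}$ and $\partial\Omega$ is locally the graph $t=|u|^2+O(|u|^3)$. Every line through the origin which is not contained in $\{t=0\}$ meets $\partial\Omega$ in exactly one other point, transversally. Hence the projective map $(u,t)\mapsto(u/t,1/t)$ sends $\Omega$ onto the epigraph of a smooth convex function $\varphi$.

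Let $x=\omega/\rho$, with $|\omega|=1$ and $\rho>0$ small. The corresponding boundary point is $(u,t)=(\rho\lambda\omega,\rho^2\lambda)$, where $\lambda$ solves an equation $\lambda(1+\rho\lambda\,a(\rho\lambda,\omega))=1$ with $a$ smooth. By the implicit function theorem $\lambda$ is a smooth function of $(\rho,\omega)$ up to $\rho=0$, where it equals $1$. Thus, for $|x|$ large,
$$\varphi(x)=|x|^2+|x|\,b(1/|x|,x/|x|),$$
with $b$ smooth up to $\rho=0$. The derivatives of order $l\geq2$ of the second term are $O(|x|^{1-l})$, which gives (N1). Orders of contact are projectively invariant, so for all $x$ and $v\neq0$ some derivative $\partial_v^l\varphi(x)$, $l\geq2$, is nonzero. By compactness and (N1) we obtain (N2).
\end{proof}

From now on, and until Subsection \ref{secconverse}, $\varphi$ is a fixed normalized function of finite type.

\section{Scaling}

For $x,v\in\R^k$ and $r>0$ set
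$$|v|_{x,r}:=\sum_{l=2}^m\min\{r,1\}^{1-2/l}\,|\partial_v^l\varphi(x)|^{1/l}.$$
This function is absolutely homogeneous of degree one in $v$. We have $\partial^2_v\varphi(x)\leq|v|^2_{x,r}$, and
\begin{equation}\label{growth}
|v|_{x,r}\leq|v|_{x,\lambda r}\leq\lambda^{1-2/m}|v|_{x,r}\quad(\lambda\geq1),\qquad |v|_{x,r}\approx|v|\quad(r\geq1).
\end{equation}
The next lemma is essentially contained in \cite{BNW}.

\begin{lemma}\label{gauge}
Let $v\neq0$, $\varrho:=\varrho(x,x+v)$ and $r>0$. Up to multiplicative constants, $|v|_{x,r}/r$ lies between $\varrho/r$ and $(\varrho/r)^{2/m}$. Moreover $|\cdot|_{x,r}$ is comparable to a norm given by an inner product, with constants independent of $x$ and $r$.
\end{lemma}

\begin{proof}
By \eqref{growth}, for the first statement it suffices to prove that $|v|_{x,\varrho}\approx\varrho$. Let $|e|=1$, $g(t):=\varrho(x,x+te)^2$ and $M(t):=\sum_{l=2}^m|g^{(l)}(0)|t^l$. The maximum modulus on $[0,t]$ of the Taylor polynomial of order $m$ of $g$ is comparable to $M(t)$. For $t\leq1$ we have $M(t)\gtrsim t^m$, while the remainder is $O(t^{m+1})$. Since $g$ is nonnegative and increasing, $g(t)\approx M(t)$ for $t\leq t_0$, with $t_0>0$ independent of $x$ and $e$. Thus $\varrho^2\approx\sum_l|\partial^l_v\varphi(x)|$ if $|v|\leq t_0$, and the claim follows in this case. If $|v|\geq t_0$, then $\varrho^2\geq g(t_0)\gtrsim1$ with $e=v/|v|$, and (N1) gives $\varrho\approx|v|\approx|v|_{x,\varrho}$.

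It follows that $|v|_{x,r}/r$ is comparable to the Minkowski functional of the convex set $B(x,r)-x$. As it is even, it is comparable to a norm, and we conclude by John's theorem.
\end{proof}

In particular $\varrho(x,x+v)\lesssim r$ if and only if $|v|_{x,r}\lesssim r$, and $|\cdot|_{x,r}$ satisfies the triangle inequality up to a constant.

\begin{definition}\label{defrescaling}
Let $x\in\R^k$ and $0<r\leq1$, and let $L$ be a linear map such that $|Lu|_{x,r}\approx|u|$. The convex function
$$f(u):=r^{-2}\varrho(x,x+rLu)^2$$
is a {\sl rescaling} of $\varphi$ at $(x,r)$.
\end{definition}

For $l\geq2$ we have $\partial_v^lf(u)=r^{l-2}\partial^l_{Lv}\varphi(x+rLu)$, and hence
\begin{equation}\label{covariance}
|Lv|_{x+rLu,\,tr}=\sum_{l=2}^mt^{1-2/l}|\partial^l_vf(u)|^{1/l},\qquad 0<t\leq1/r.
\end{equation}

\begin{lemma}\label{compact}
The derivatives of order at most $m$ of all rescalings are uniformly bounded on bounded sets. If $f_\nu$ is a rescaling at $(x_\nu,r_\nu)$ and $r_\nu\to0$, then a subsequence converges in $C^m_{\rm loc}$ to a convex polynomial $P$ of degree at most $m$, such that $P(0)=0$, $dP_0=0$ and $P(u)\approx1$ for $|u|=1$.
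\end{lemma}

\begin{proof}
We have $f(0)=0$ and $df_0=0$, and by \eqref{covariance} the derivatives of order $2,\dots,m$ at the origin are bounded. By \eqref{growth} we have $\|rL\|\lesssim r^{2/m}$, so the derivatives of order $m+1$ are $O(r^{-2}r^{2(m+1)/m})=O(r^{2/m})$ on $\R^k$. Finally $f\approx1$ on the unit sphere by Lemma \ref{gauge}.
\end{proof}

\begin{corollary}\label{engulf}
The function $\varrho$ is a quasi-distance. If $\varrho(x,y)\lesssim r$, then $|\cdot|_{x,r}\approx|\cdot|_{y,r}$ and $\Vol B(x,r)\approx\Vol B(y,r)$. Moreover $\Vol B(x,2r)\lesssim\Vol B(x,r)$.
\end{corollary}

\begin{proof}
Assume that $\varrho(x,y)\lesssim r$ and $\varrho(x,z)\lesssim r$. We claim that $\varrho(y,z)\lesssim r$ and $|\cdot|_{y,r}\lesssim|\cdot|_{x,r}$. If $r\geq1$ this follows from Lemma \ref{gauge} and \eqref{growth}. If $r\leq1$, then $y$ and $z$ correspond to bounded points for a rescaling at $(x,r)$, and we apply Lemma \ref{compact} and \eqref{covariance}. Taking $z=x$ we get $\varrho(y,x)\lesssim\varrho(x,y)$, so the roles of $x$ and $y$ can be exchanged. The claim also gives the triangle inequality up to a constant. The statements on volumes follow from $\Vol B(x,r)\approx r^k\Vol\{v:|v|_{x,r}\leq1\}$.
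\end{proof}

\begin{lemma}\label{finsler}
For a tangent vector $(v,\dot r)$ at $(x,r)\in\U$ we have
$$\mathcal F_{\Omega_\varphi}\big((x,r),(v,\dot r)\big)\approx\frac{|v|_{x,r}+|\dot r|}{r}.$$
\end{lemma}

\begin{proof}
In the affine coordinates of $\Omega_\varphi$ the vector is $(v,d\varphi_x(v)+2r\dot r)$. The point of parameter $t$ on the corresponding line belongs to $\Omega_\varphi$ if and only if $\varrho(x,x+tv)^2<r^2+2r\dot rt$. Hence the Finsler norm is always at least $|\dot r|/r$, it equals $|\dot r|/r$ if $v=0$, and it is comparable to $|v|_{x,r}/r$ if $\dot r=0$. The triangle inequality gives the result.
\end{proof}

\section{Regularity scales}

In this section we show that, at every point, the interval of scales $(0,1]$ splits into a bounded number of ranges, on each of which the norms $|\cdot|_{x,r}$ are given by a weighted dilation. We use the following fact from invariant theory, due to Hilbert over the complex numbers and to Birkes \cite{Birkes} over the real numbers (see also \cite[Section 4]{Kempf}). Consider a finite-dimensional rational representation of ${\rm SL}_k(\R)$. Then the algebra of invariant polynomials is finitely generated, and if all nonconstant homogeneous invariants vanish at a vector $P$, then $0$ lies in the closure of the orbit of $P$.

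\begin{proposition}\label{volume}
There exist real numbers $\alpha_1>\dots>\alpha_J$ and functions $a_1,\dots,a_J\geq0$ on $\R^k$ such that, for all $x\in\R^k$ and $0<r\leq1$,
$$\frac{r^k}{\Vol B(x,r)}\approx W(x,r):=\max_ja_j(x)\,r^{\alpha_j}.$$
\end{proposition}

\begin{proof}
Let ${\rm SL}_k(\R)$ act on the space of polynomials $P=P_2+\dots+P_m$ on $\R^k$, where $P_l$ is homogeneous of degree $l$. Choose finitely many nonconstant generators $I$ of the invariants, each homogeneous in every $P_l$, say of degree $e_l$. Setting $e(I):=\sum e_l$ and $w(I):=\sum le_l$, we have
$$I(c\,P\circ A)=c^{e(I)}(\det A)^{w(I)/k}I(P),\qquad c>0,\ \det A>0.$$
Let $S(P):=\sum_I|I(P)|^{k/w(I)}$. If $P$ is a limit polynomial as in Lemma \ref{compact}, then $\{P\leq1\}$ is bounded. The volume of this set is constant along the orbit of $P$, so the orbit does not accumulate at $0$, and therefore $S(P)>0$. By Lemma \ref{compact} there exists $r_0>0$ such that $S(P)\approx1$ whenever $P$ is the Taylor polynomial of order $m$ at $0$ of a rescaling at $(x,r)$, with $r\leq r_0$.

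Let $P^x$ be the sum of the terms of order $2,\dots,m$ in the Taylor expansion of $\varphi$ at $x$, and choose a rescaling with $\det L>0$. Its Taylor polynomial is $r^{-2}P^x\circ(rL)$, so
$$1\approx\det L\cdot\sum_I|I(P^x)|^{k/w(I)}\,r^{k-2ke(I)/w(I)}.$$
Since $\Vol B(x,r)\approx r^k\det L$, the statement follows for $r\leq r_0$. For $r_0\leq r\leq1$ both sides are comparable to their values at $r_0$.
\end{proof}

For fixed $x$, $\log W(x,r)$ is a convex piecewise affine function of $\log r$, with slopes among the $\alpha_j$.

\begin{definition}
The {\sl regularity scales} of $x$ are the numbers
$$1=\sigma_0(x)\geq\sigma_1(x)\geq\dots\geq\sigma_J(x)=0$$
such that the slope is $\alpha_j$ for $\sigma_j(x)<r<\sigma_{j-1}(x)$. A function $\tau\colon\R^k\to[0,\infty)$ is a {\sl scale function} if $\tau(x)\lesssim\tau(y)+\varrho(x,y)$ for all $x,y$.
\end{definition}

\begin{lemma}\label{scalefunction}
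Each $\sigma_j$ is a scale function.
\end{lemma}

\begin{proof}
We may assume that $0<j<J$, $x\neq y$ and $R:=\sigma_j(y)+\varrho(x,y)<\sigma_j(x)$. On $[R,\sigma_j(x)]$ we have $W(x,\cdot)\approx W(y,\cdot)$ by Corollary \ref{engulf}. On this interval the slope is at most $\alpha_{j+1}$ for $x$ and at least $\alpha_j$ for $y$. Hence $(\sigma_j(x)/R)^{\alpha_j-\alpha_{j+1}}\lesssim1$.
\end{proof}

Until the end of Subsection \ref{secfirst} we fix $1\leq j\leq J$ and we write
$$\sigma:=\sigma_{j-1},\qquad\sigma':=\sigma_j.$$

\begin{proposition}\label{weights}
Assume that $a>0$ and $\sigma'(x)\leq a<b\leq\sigma(x)$. Then there exist a basis $e_1,\dots,e_k$ of $\R^k$ and integers $2\leq l_1\leq\dots\leq l_k\leq m$ such that
\begin{equation}\label{eqweights}
\Big|\sum_iv_ie_i\Big|_{x,r}\approx\sum_i|v_i|\,(r/b)^{1-2/l_i},\qquad a\leq r\leq b.
\end{equation}
The constants do not depend on $x,a,b$.
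\end{proposition}

\begin{proof}
Choose inner product norms comparable to $|\cdot|_{x,a}$ and $|\cdot|_{x,b}$, and a basis $(e_i)$ orthogonal for both, with $|e_i|_{x,b}=1$. Set $\mu_i:=|e_i|_{x,a}$, and for $0\leq\theta\leq1$ set
$$r=a^\theta b^{1-\theta},\qquad N_\theta\Big(\sum v_ie_i\Big):=\sum|v_i|\mu_i^\theta.$$
By H\"older's inequality $|e_i|_{x,r}\leq\mu_i^\theta$, so $|\cdot|_{x,r}\lesssim N_\theta$, and the two are comparable for $\theta=0,1$. The logarithm of the volume of the unit ball is an affine function of $\theta$ for $N_\theta$. By Proposition \ref{volume} the same holds for $|\cdot|_{x,r}$, up to a bounded error. Thus the two unit balls have comparable volumes for all $\theta$. A symmetric convex body which contains another one of comparable volume is contained in a bounded dilate of it. Hence $|\cdot|_{x,r}\approx N_\theta$.

Fix $i$, and let $c\,r^{1-2/l_i}$ be the term of the sum defining $|e_i|_{x,r}$ which is largest at $r=\sqrt{ab}$. The quotient $c\,r^{1-2/l_i}/\mu_i^\theta$ is a constant times a power of $r$. It is at most $1$ at $a$ and at $b$, and it is comparable to $1$ at $\sqrt{ab}$. Therefore it is comparable to $1$ on $[a,b]$. This gives $\mu_i^\theta\approx(r/b)^{1-2/l_i}$, and it remains to reorder the basis.
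\end{proof}

\begin{remark}\label{sametype}
We call $(l_i)$ a {\sl multitype} of $x$ on $[a,b]$. If $a\leq a'<b'\leq b$, the semi-axes of $|\cdot|_{x,b'}$ relative to $|\cdot|_{x,a'}$ are comparable to the numbers $(a'/b')^{1-2/l_i}$. Now assume that $x$ and $y$ have multitypes on two intervals which both contain $[a',b']$, and that $\varrho(x,y)\lesssim a'$. By Corollary \ref{engulf} the two multitypes coincide as soon as $b'/a'$ is large enough.
\end{remark}

\section{Splitting}

If $\sigma'(z)$ is much smaller than $\sigma(z)$, then near $z$ the function $\varphi$ has a well-defined number of directions of positive curvature. The next result shows that, transversally to these directions, the points where $\sigma'$ is small form a single cluster at all scales.

\begin{proposition}\label{splitting}
There exists $\kappa\in(0,1)$ with the following property. Assume that $\sigma(z)>0$ and $\sigma'(z)\leq\kappa\sigma(z)$. Then there exists a linear subspace $X\subset\R^k$ such that, for all $w,w'\in B(z,\kappa\sigma(z))$,
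\begin{itemize}
\item[(i)] $\sigma(w)\approx\sigma(z)$, and $\partial^2_\xi\varphi(w)\approx|\xi|^2_{z,\sigma(z)}$ for all $\xi\in X$;
\item[(ii)] if $d\varphi_w=d\varphi_{w'}$ on $X$, then $\varrho(w,w')\leq\kappa^{-1}(\sigma'(w)+\sigma'(w'))$.
\end{itemize}
\end{proposition}

\begin{proof}
In this proof the constants do not depend on $\kappa$. Set $s:=\sigma(z)$ and apply Proposition \ref{weights} to $z$ on $[\kappa s,s]$. Let $X$ be the span of the vectors $e_i$ with $l_i=2$, and let $q:=\dim X$.

We prove (i) for all small $\kappa$. The first statement follows from Lemma \ref{scalefunction}. If $\xi\in X$, then by \eqref{eqweights} and Corollary \ref{engulf}
$$|\xi|_{w,\kappa s}\approx|\xi|_{z,\kappa s}\approx|\xi|_{z,s}\approx|\xi|_{w,s}.$$
The second statement follows, since
$$\partial_\xi^2\varphi(w)^{1/2}\leq|\xi|_{w,\kappa s}\leq\partial_\xi^2\varphi(w)^{1/2}+\kappa^{1/3}|\xi|_{w,s}.$$

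Assume by contradiction that (ii) fails for a sequence $\kappa\to0$ and points $z,w,w'$. We omit the index of the sequence. Set
$$R:=\varrho(w,w'),\qquad a:=\kappa R,\qquad b:=\min\{s,\sigma(w),\sigma(w')\}.$$
Then $0<R\lesssim\kappa s$, $b\approx s$ and $\sigma'(w),\sigma'(w')\leq a$. Thus Proposition \ref{weights} applies to $w$ and $w'$ on $[a,b]$. By Remark \ref{sametype}, applied on $[\kappa s,b]$, the points $z,w,w'$ eventually have the same multitype $(l_i)$. Up to a subsequence it is constant.

Let now $(e_i)$ be the basis associated with $w$, and let $f$ be the rescaling at $(w,R)$ given by $Lu:=\sum u_i(b/R)^{1-2/l_i}e_i$. Since $R\to0$, we may assume that $f$ converges to a polynomial $P$ as in Lemma \ref{compact}. Since $a/R\to0$ and $b/R\to\infty$, formulas \eqref{covariance} and \eqref{eqweights} give
$$\sum_{l=2}^mt^{1-2/l}|\partial_u^lP(0)|^{1/l}\approx\sum_i|u_i|\,t^{1-2/l_i}\qquad\text{for all }t>0.$$
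Hence $|P|\lesssim t^2$ on the box $\{|u_i|\leq t^{2/l_i}\}$, for all $t>0$. It follows that every monomial $u^\beta$ appearing in $P$ has weight $\sum\beta_i/l_i$ equal to $1$.

Write $u=(u',u'')\in\R^q\times\R^{k-q}$. The variables $u'$ have weight $1/2$ and the variables $u''$ have weight at most $1/3$, so
$$P(u)=Q(u')+\sum_{i=1}^qu'_i\,g_i(u'')+H(u''),$$
where $Q$ is a quadratic form, and $g_i$, $H$ are weighted homogeneous of weight $1/2$ and $1$ respectively. Since $P$ is convex in $u''$ for every $u'\in\R^q$, the polynomials $g_i$ are affine. Having weight $1/2$, they vanish. Thus $P=Q(u')+H(u'')$, where $Q$ is positive definite, $H>0$ outside the origin, and $\Hess H(0)=0$.

The rescaling $f$ equals $1$ at the point corresponding to $w'$, so up to a subsequence this point converges to some $u=(u',u'')\neq0$. We show that $u''=0$ and $u'=0$, which is a contradiction.

Let $v$ belong to the span of the $k-q$ vectors with $l_i\geq3$ in the basis associated with $w'$. Then
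$$\partial^2_v\varphi(w')\leq|v|^2_{w',a}\lesssim\kappa^{2/3}|v|^2_{w',R}\approx\kappa^{2/3}|v|^2_{w,R}.$$
In the limit $\Hess P(u)$ has rank at most $q$, and thus $\Hess H(u'')=0$. By weighted homogeneity $\Hess H$ vanishes along the curve $t\mapsto(t^{1/l_i}u_i)_{i>q}$, $0\leq t\leq1$, which joins $0$ to $u''$. Hence $dH$ is constant along this curve, equal to $dH_0=0$. Therefore $H(u'')=0$, that is $u''=0$.

Up to a subsequence the subspaces $L^{-1}X$ converge to a subspace $X_\infty$ of dimension $q$. By (i) we have $|\xi|^2_{w,R}\lesssim\partial^2_\xi\varphi(w)$ for $\xi\in X$, so $\Hess P(0)$ is positive definite on $X_\infty$. Hence $X_\infty$ projects onto the space of the variables $u'$. The assumption $d\varphi_w=d\varphi_{w'}$ on $X$ gives $dP_u=0$ on $X_\infty$. Since $dP_u=(dQ_{u'},0)$, we obtain $u'=0$.
\end{proof}

We fix $\kappa$ once and for all. From now on constants may depend on it.

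\section{Local straightening}

Given a function $\tau\colon\R^k\to[0,\infty)$, we measure a tangent vector $\zeta=(v,\dot r)$ at $(x,r)\in\U$ by
$$\|\zeta\|_\tau:=|v|_{x,\tau(x)+r}+|\dot r|.$$
For $\tau\equiv1$ this is comparable to the Euclidean norm. For $\tau\equiv0$ it is comparable to $r$ times the Hilbert norm, by Lemma \ref{finsler}. If $\tau_1\approx\tau_2$, then $\|\cdot\|_{\tau_1}\approx\|\cdot\|_{\tau_2}$ by \eqref{growth}. In order to pass from $\sigma'$ to $\sigma$ we use the intermediate functions
\begin{equation}\label{tauE}
\tau_E(x):=\sigma'(x)+\min\Big\{\sigma(x),\inf_{y\in E}\varrho(x,y)\Big\},\qquad E\subset\R^k.
\end{equation}
They are scale functions with constants independent of $E$, and $\sigma'\leq\tau_E\leq2\sigma$.

\begin{proposition}\label{local}
There exists $\eps\in(0,\kappa)$ such that for all $K\geq1$ there exists $C\geq1$ with the following property. Assume that $\sigma(z)>0$ and $\sigma'(z)\leq\eps\sigma(z)$, and set $B:=B(z,\kappa\sigma(z))$. Let $\tau_1,\tau_2$ be functions of the form \eqref{tauE} such that
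$$K^{-1}\tau_1\leq\tau_2\leq K\tau_1\quad\text{on }B\setminus B(z,\eps\sigma(z)).$$
Then there exists a diffeomorphism $\Psi$ of $\U$ which preserves the coordinate $r$, is the identity outside $B\times(0,\sigma(z)]$, and satisfies
$$C^{-1}\|\zeta\|_{\tau_1}\leq\|d\Psi(\zeta)\|_{\tau_2}\leq C\|\zeta\|_{\tau_1}$$
for all tangent vectors $\zeta$ at points of $B\times(0,\infty)$.
\end{proposition}

\begin{proof}
We choose $\eps$ in Step 5. The symbols $\lesssim$ and $\approx$ denote constants independent of $\eps$ and $K$. We write $\approx_*$ when dependence on $\eps$ and $K$ is allowed.

\medskip\noindent{\it Step 1: coordinates.}
Let $X$ be given by Proposition \ref{splitting}, and let $q:=\dim X$. The cases $q=0$ and $q=k$ are allowed. Let $f$ be a rescaling at $(z,\sigma(z))$ such that $L(\R^q\times\{0\})=X$. We transfer everything by the map $w\mapsto z+\sigma(z)Lw$, dividing $\varrho$, $r$ and all scale functions by $\sigma(z)$. We keep the same notation, so that $|v|_{w,t}$ now stands for $|Lv|_{z+\sigma(z)Lw,\,\sigma(z)t}$. Thus $z=0$, $\sigma(0)=1$ and $B=B(0,\kappa)$. The inequalities on the left in \eqref{growth}, Lemma \ref{gauge} and Corollary \ref{engulf} are unchanged. On $B$ we have $|\cdot|_{w,1}\approx|\cdot|$, $\tau_i\lesssim1$, and $\Hess f$ is bounded.

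Write $w=(x,y)\in\R^q\times\R^{k-q}$ and set $p(w):=\partial_xf(w)$. By Proposition \ref{splitting}(i), the matrix $\partial_x^2f$ is comparable to the identity on the convex set $B$. Integrating along segments we see that $w\mapsto(p(w),y)$ is a bi-Lipschitz diffeomorphism of $B$ onto its image. We use $(p,y)$ as coordinates on $B$. Since $B$ contains a Euclidean ball of radius $\approx1$ around $0$, there exists $\delta\approx1$ such that the box
$$\Pi:=\{|p|\leq\delta,\ |y|\leq\delta\}$$
is contained in $B$, at Euclidean distance $\gtrsim1$ from $\partial B$.

For $\eta\in\R^{k-q}$ set $[\eta]_{w,t}:=\inf_{\xi\in\R^q}|(\xi,\eta)|_{w,t}$. These functions are comparable to inner product norms, and they inherit the comparison properties of $|\cdot|_{w,t}$. We claim that
\begin{equation}\label{product}
|v|_{w,t}\approx|dp(v)|+[dy(v)]_{w,t}\qquad(w\in B,\ t\lesssim1).
\end{equation}
The Cauchy--Schwarz inequality for $\Hess f$ gives $|dp(v)|\lesssim\partial^2_vf(w)^{1/2}\leq|v|_{w,t}$, which proves $\gtrsim$. Conversely, choose $v'$ with $dy(v')=dy(v)$ and $|v'|_{w,t}\leq2[dy(v)]_{w,t}$. Then $v-v'\in\R^q\times\{0\}$, so
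$$|v-v'|_{w,t}\lesssim|v-v'|\approx|dp(v-v')|\lesssim|dp(v)|+|v'|_{w,t}.$$
This proves \eqref{product}.

Next, for $w=(p,y)$ and $w'=(p',y')$ in $\Pi$, and $t>0$, we have
\begin{equation}\label{balls}
\varrho(w,w')\lesssim t\quad\Longleftrightarrow\quad|p-p'|+[y-y']_{w,t}\lesssim t.
\end{equation}
Indeed, integrating $|dp(v)|\lesssim|v|_{\cdot,\varrho(w,w')}$ along the segment from $w$ to $w'$ shows that $|p-p'|\lesssim\varrho(w,w')$ for all $w,w'\in B$. Together with Lemma \ref{gauge} this gives the direct implication. For the converse we may assume that $t$ is small. By definition of $[\,\cdot\,]$ there is a point $w''$ with $y$-coordinate $y'$ and $\varrho(w,w'')\lesssim t$. As $|w''-w|\lesssim t^{2/m}$, it belongs to $B$. Then $|p(w'')-p'|\lesssim t$, so $\varrho(w'',w')\lesssim|w''-w'|\lesssim t$.

\medskip\noindent{\it Step 2: the core.}
For $|p|\leq\delta$ choose a point $z(p)=(p,y(p))\in\Pi$ such that
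$$s_0(p):=\sigma'(z(p))\lesssim\inf_{|y|\leq\delta}\sigma'(p,y).$$
Any limit point of a minimizing sequence works, since $\sigma'$ is a scale function. By Proposition \ref{splitting}(ii), every $w=(p,y)\in\Pi$ satisfies $\varrho(w,z(p))\lesssim\sigma'(w)$. Since $\tau_i$ is a scale function and $\tau_i\geq\sigma'$, we obtain
\begin{equation}\label{core}
\tau_i(w)\approx\tau_i(z(p))+\varrho(w,z(p)),\qquad w=(p,y)\in\Pi.
\end{equation}
The point $w=(p',y(p))$ satisfies $\varrho(w,z(p))\lesssim|p-p'|$ by \eqref{balls}, and therefore $\varrho(w,z(p'))\lesssim\sigma'(w)\lesssim s_0(p)+|p-p'|$. Hence
\begin{equation}\label{graph}
\varrho(z(p),z(p'))\lesssim s_0(p)+|p-p'|,\qquad\tau_i(z(p'))\lesssim\tau_i(z(p))+|p-p'|.
\end{equation}
Since $s_0(0)+\varrho(0,z(0))\lesssim\sigma'(0)\leq\eps$, we also have
\begin{equation}\label{nearzero}
s_0(p)+\varrho(0,z(p))\lesssim\eps+|p|.
\end{equation}
We extend $z(p)$, $y(p)$ and $s_0(p)$ to all $p\in\R^q$ by composing with the nearest point projection onto $\{|p|\leq\delta\}$. The estimates \eqref{graph} and \eqref{nearzero} remain true.

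\medskip\noindent{\it Step 3: smoothing the scales.}
For $i=1,2$ set
$$s_i(p):=\min\Big\{\eps+|p|,\ \inf_{p'}\big(\tau_i(z(p'))+|p-p'|\big)\Big\}.$$
These functions are $1$-Lipschitz. By \eqref{graph} and \eqref{nearzero},
\begin{equation}\label{si}
s_0(p)\lesssim s_i(p)\leq\eps+|p|,\qquad s_i(p)\approx_*\tau_i(z(p)).
\end{equation}
Since $\min\{|p|,\delta\}\lesssim\varrho(0,z(p))$, there exists $C_1\approx1$ such that, for $\eps$ small, $z(p)\notin B(0,\eps)$ whenever $|p|\geq C_1\eps$. For these $p$ we have $s_1(p)\approx_*s_2(p)$. Let $0\leq\chi\leq1$ be a smooth function, equal to $1$ for $|p|\leq C_1\eps$ and to $0$ for $|p|\geq2C_1\eps$, with $|\nabla\chi|\lesssim1/\eps$. We replace $s_2$ by $\chi s_2+(1-\chi)s_1$. Then \eqref{si} still holds, the Lipschitz constant of $s_2$ is $\lesssim1$, and $s_1=s_2$ for $|p|\geq2C_1\eps$.

Fix a smooth convex function $h$ on $[0,\infty)$ such that $h=1$ on $[0,1/2]$ and $h(\xi)=\xi$ for $\xi\geq2$. For $a>0$ and $b\geq0$ set $\smax(a,b):=a\,h(b/a)$. Then $\max\{a,b\}\leq\smax(a,b)\leq2\max\{a,b\}$, and both partial derivatives of $\smax$ take values in $[0,1]$. Moreover $\smax(a,b)=a$ if $b\leq a/2$, and $\smax(a,b)=b$ if $b\geq2a$. Let $\omega_r$ be a standard mollifier on $\R^q$ supported in the ball of radius $r/8$, and set
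$$\tilde s_i(p,r):=\smax\big(r,(s_i*\omega_r)(p)\big).$$
These functions are smooth on $\R^q\times(0,\infty)$, with $|\nabla\tilde s_i|\lesssim1$ and $\tilde s_i\approx s_i(p)+r$. They coincide if $|p|\geq2C_1\eps+r/8$. If instead $|p|<2C_1\eps+r/8$, then $s_i*\omega_r\leq(1+2C_1)\eps+r/4$, so both are equal to $r$ as soon as $r\geq4(1+2C_1)\eps$. Thus
\begin{equation}\label{agree}
\tilde s_1(p,r)\neq\tilde s_2(p,r)\quad\Longrightarrow\quad|p|+r\lesssim\eps.
\end{equation}
Fix $c_0\approx1$ such that $\tilde s_i(p,r)\geq c_0s_0(p)$, and call $(p,t)$ {\sl admissible} if $t>0$ and $t\geq c_0s_0(p)$.

\medskip\noindent{\it Step 4: centers and frames.}
Let $(\chi_\nu)$ be a Whitney partition of unity on the half-space $\R^q\times(0,\infty)$. It has bounded overlap, and there are points $(p_\nu,t_\nu)$ such that $|p-p_\nu|\lesssim t_\nu\approx t$ on the support of $\chi_\nu$ and $|\nabla^l\chi_\nu|\leq C_lt_\nu^{-l}$. Choose quadratic forms $Q_\nu$ comparable to $[\,\cdot\,]^2_{z(p_\nu),t_\nu}$, and set
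$$c(p,t):=\sum_\nu\chi_\nu(p,t)\,y(p_\nu),\qquad G_0(p,t):=\sum_\nu\chi_\nu(p,t)\,Q_\nu.$$
Let $(p,t)$ be admissible. If it lies in the support of $\chi_\nu$, then $\varrho(z(p),z(p_\nu))\lesssim t$ by \eqref{graph}. Hence $Q_\nu\approx[\,\cdot\,]^2_{z(p),t}$ and $[y(p_\nu)-y(p)]_{z(p),t}\lesssim t$. Let $\partial$ denote any first derivative in $(p,t)$. Using $\sum\partial\chi_\nu=0$, we get
\begin{equation}\label{centers}
[c-y(p)]_{z(p),t}\lesssim t,\quad[\partial c]_{z(p),t}\lesssim1,\quad G_0\approx[\,\cdot\,]^2_{z(p),t},\quad\pm\partial G_0\lesssim G_0/t.
\end{equation}

We need to modify $G_0$ so that the ellipsoids $\{G_0\leq t^2\}$ increase with $t$. Set $\gamma:=2-2/m$ and
$$G(p,t):=\int_1^\infty G_0(p,\lambda t)\,\lambda^{-1-\gamma}\,d\lambda=t^\gamma\int_t^\infty G_0(p,s)\,s^{-1-\gamma}\,ds.$$
At admissible points $G_0(p,t)\lesssim G_0(p,\lambda t)\lesssim\lambda^{2-4/m}G_0(p,t)$ for $\lambda\geq1$. Hence the integral converges and defines a smooth function, which at admissible points satisfies
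$$G\approx G_0,\qquad\pm\partial G\lesssim G/t,\qquad t\,\partial_tG=\gamma G-G_0\leq\gamma G.$$
Write $G(\eta)=|T\eta|^2$, where $T=T(p,t)$ is upper triangular with positive diagonal. The matrix $(\partial T)T^{-1}$ is upper triangular, and its symmetric part is $\frac12(T^{-1})^\top(\partial G)T^{-1}$. Therefore, at admissible points,
\begin{equation}\label{frames}
|T\eta|\approx[\eta]_{z(p),t},\qquad\|(\partial T)T^{-1}\|\lesssim\frac1t,\qquad\langle(\partial_tT)T^{-1}u,u\rangle\leq\frac{\gamma}{2t}|u|^2.
\end{equation}

\medskip\noindent{\it Step 5: the map.}
Let $\theta>0$ be a small constant, independent of $\eps$ and $K$. For $i=1,2$ and $(p,u,r)\in\R^q\times\R^{k-q}\times(0,\infty)$ set
$$t=t_i(p,u,r):=\smax(\tilde s_i(p,r),\theta|u|),\qquad y=c(p,t)+T(p,t)^{-1}u,$$
and $\Theta_i(p,u,r):=(p,y,r)$. This map is smooth, and $(p,t)$ is always admissible. Let $\hat u:=u/|u|$. We have
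$$dt=\lambda\langle\hat u,du\rangle+O(|dp|+|dr|),\qquad\text{where}\quad0\leq\lambda\leq\theta,\quad\lambda|u|\leq t,$$
and $\lambda=0$ near $u=0$. Set $b:=T\partial_tc-(\partial_tT)T^{-1}u$. By \eqref{centers} and \eqref{frames}, and since $|u|\leq t/\theta$,
$$T\,dy=du+\lambda\,b\,\langle\hat u,du\rangle+O\big(\theta^{-1}(|dp|+|dr|)\big).$$
The linear map $du\mapsto du+\lambda b\langle\hat u,du\rangle$ has norm $\lesssim1$, and its determinant is
$$1+\lambda\langle b,\hat u\rangle\geq1-O(\theta)-\frac\gamma2=\frac1m-O(\theta).$$
If $t=\theta|u|$, then by \eqref{centers} and \eqref{frames} we also have $[y-y(p)]_{z(p),t}\geq(C_2^{-1}\theta^{-1}-C_2)\,t$, with $C_2\approx1$. We fix $\theta$ so small that the determinant is at least $1/(2m)$ and that
\begin{equation}\label{outer}
t=\theta|u|\quad\Longrightarrow\quad[y-y(p)]_{z(p),t}\geq t.
\end{equation}
With this choice,
\begin{equation}\label{dTheta}
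|dp|+|T\,dy|+|dr|\approx|dp|+|du|+|dr|,\qquad[y-y(p)]_{z(p),t}\lesssim t.
\end{equation}
For fixed $(p,r)$ the map $u\mapsto y$ is a local diffeomorphism. It is proper by \eqref{outer}, since $[\eta]_{z(p),t}\lesssim t^{1-2/m}|\eta|$ for $t\geq1$. Hence it is a covering of $\R^{k-q}$, and thus a diffeomorphism. It follows that $\Theta_i$ is a diffeomorphism of $\R^q\times\R^{k-q}\times(0,\infty)$.

By \eqref{agree} and \eqref{si} there exists $C_3\approx1$ such that $t_1=t_2$, and hence $\Theta_1=\Theta_2$, outside the closed set
$$Z:=\{|p|+\theta|u|+r\leq C_3\eps\}.$$
Indeed, if $\tilde s_1\neq\tilde s_2$ at a point outside $Z$, then $t_1=t_2=\theta|u|$ there. On $Z$ we have $t_i\lesssim\eps$, so \eqref{dTheta} and \eqref{nearzero} give $|y-y(p)|+|y(p)|\lesssim\eps^{2/m}$. We now fix $\eps$ so small that the set $\Theta_1(Z)=\Theta_2(Z)$ is contained in $({\rm int}\,\Pi)\times(0,1)$, and that $B(0,\eps)\subset\Pi$. We define $\Psi:=\Theta_2\circ\Theta_1^{-1}$ on $\Pi\times(0,\infty)$, and we extend it by the identity to a diffeomorphism of $\U$.

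\medskip\noindent{\it Step 6: the estimate.}
Let $(w,r)=\Theta_i(p,u,r)$, with $w\in\Pi$, and let $t=t_i(p,u,r)$. We claim that
\begin{equation}\label{rightscale}
\varrho(w,z(p))\lesssim t\qquad\text{and}\qquad t\approx_*\tau_i(w)+r.
\end{equation}
The first estimate follows from \eqref{dTheta} and \eqref{balls}. Together with \eqref{core} and \eqref{si} it bounds $\tau_i(w)+r$ by a multiple of $t$. For the opposite bound there are two cases. If $\theta|u|\leq2\tilde s_i$, then $t\approx\tilde s_i\approx_*\tau_i(z(p))+r$. Otherwise $t=\theta|u|$, and \eqref{outer} with Lemma \ref{gauge} gives $t\lesssim\varrho(w,z(p))$. In both cases we conclude by \eqref{core}.

Let $\xi$ be a tangent vector at a point of $Z$. By \eqref{rightscale}, \eqref{product}, \eqref{frames} and \eqref{dTheta},
$$\|d\Theta_i(\xi)\|_{\tau_i}\approx_*|dp|+[dy]_{w,t}+|dr|\approx|dp|+|T\,dy|+|dr|\approx|\xi|.$$
This proves the required estimate for $\Psi$ on $\Theta_1(Z)$. Near any other point $(w,r)\in B\times(0,\infty)$ the map $\Psi$ is the identity, so it suffices to check that $\tau_1(w)+r\approx_*\tau_2(w)+r$. If $w\notin B(0,\eps)$ this is the hypothesis. If $w\in B(0,\eps)$ it follows from \eqref{rightscale}, since $t_1=t_2$ outside $Z$.
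\end{proof}

\section{The equivalence with hyperbolic space}

\subsection{Statement of the result}

We deduce Theorem \ref{main} from the following more precise statement.

\begin{theorem}\label{precise}
Let $\varphi$ be normalized of finite type. There exists a diffeomorphism $\Phi(x,r)=(F_r(x),r)$ of $\U$ such that
\begin{equation}\label{infinitesimal}
|d\Phi_{(x,r)}(v,\dot r)|\approx|v|_{x,r}+|\dot r|,
\end{equation}
and such that, for all $(x,r),(y,s)\in\U$,
\begin{equation}\label{global}
|F_r(x)-F_s(y)|+r+s\approx\varrho(x,y)+r+s.
\end{equation}
\end{theorem}

\subsection{First step: proof of \eqref{infinitesimal}}\label{secfirst}

Call two functions $\tau,\tau'\colon\R^k\to[0,\infty)$ {\sl equivalent} if there exists a diffeomorphism $\Psi$ of $\U$ preserving $r$ such that $\|d\Psi(\zeta)\|_{\tau'}\approx\|\zeta\|_\tau$. This is an equivalence relation, and comparable functions are equivalent. We have to show that $\sigma_J\equiv0$ is equivalent to $\sigma_0\equiv1$. It is enough to show that $\sigma'=\sigma_j$ is equivalent to $\sigma=\sigma_{j-1}$, for each $j$.

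Let $\eps$ be given by Proposition \ref{local}, let $0<\eta<\eps$ be a small constant, and set
$$\Delta:=\{x\in\R^k:\sigma'(x)<\eta\,\sigma(x)\}.$$
Choose a maximal family $(z_i)_{i\in I}$ in $\Delta$ such that the balls $B(z_i,\eta\sigma(z_i))$ are pairwise disjoint. It is at most countable. Let $\Delta_i$ be the set of the points $y\in\Delta$ such that $B(y,\eta\sigma(y))$ meets $B(z_i,\eta\sigma(z_i))$. By maximality $\Delta=\bigcup\Delta_i$. If $\eta$ is small, Lemma \ref{scalefunction} shows that $\varrho(z_i,y)\lesssim\eta\sigma(z_i)$ for $y\in\Delta_i$, with a constant independent of $\eta$.

We fix $\eta$ so much smaller than $\eps$ that $\varrho(x,y)\gtrsim\varrho(z_i,x)$ whenever $y\in\Delta_i$ and $x\notin B(z_i,\eps\sigma(z_i))$. From now on constants may depend on $\eps$ and $\eta$. Since $\sigma(x)\lesssim\sigma(z_i)+\varrho(z_i,x)$, we obtain
\begin{equation}\label{far}
\inf_{y\in\Delta_i}\varrho(x,y)\gtrsim\sigma(x)\qquad\text{if }x\notin B(z_i,\eps\sigma(z_i)).
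\end{equation}

Set $B_i:=B(z_i,\kappa\sigma(z_i))$. If $B_{i'}$ meets $B_i$, then $\sigma(z_{i'})\approx\sigma(z_i)$ by Proposition \ref{splitting}(i). By Corollary \ref{engulf}, the disjoint balls $B(z_{i'},\eta\sigma(z_{i'}))$ corresponding to such indices lie in a ball centered at $z_i$ of radius $\lesssim\sigma(z_i)$, and their volumes are comparable to the volume of that ball. Thus every $B_i$ meets a bounded number of the others. We can therefore partition $I$ into finitely many sets $I_1,\dots,I_N$ such that the balls $B_i$, $i\in I_l$, are pairwise disjoint for each $l$.

For $0\leq l\leq N$ let $E_l$ be the union of the sets $\Delta_i$ with $i\in I_1\cup\dots\cup I_l$, and let $\tau^l:=\tau_{E_l}$. Then $\tau^0=\sigma'+\sigma\approx\sigma$. Moreover $\tau^N\approx\sigma'$, because $\tau^N=\sigma'$ on $\Delta$, while $\sigma'\geq\eta\sigma$ outside $\Delta$. By \eqref{far},
$$\tau^l\approx\tau^{l-1}\quad\text{outside }\bigcup_{i\in I_l}B(z_i,\eps\sigma(z_i)).$$
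Hence Proposition \ref{local} applies to the pair $\tau^l,\tau^{l-1}$ at each $z_i$, $i\in I_l$, with the same $K$. It gives diffeomorphisms $\Psi_i$, supported in the disjoint sets $B_i\times(0,\sigma(z_i)]$. These sets form a locally finite family in $\U$: those which meet a given compact set have $\sigma(z_i)$ bounded from below, so the corresponding $B_i$ lie in a bounded set and have volumes bounded from below. The maps $\Psi_i$ therefore glue to a diffeomorphism of $\U$, equal to the identity outside the sets $B_i\times(0,\infty)$. This shows that $\tau^l$ and $\tau^{l-1}$ are equivalent. Thus $\sigma'$ and $\sigma$ are equivalent, and \eqref{infinitesimal} is proved.

Dividing \eqref{infinitesimal} by $r$ and using Lemma \ref{finsler}, we see that $\Phi\colon\Omega_\varphi\to\H^n$ is bi-Lipschitz.

\subsection{Second step: proof of \eqref{global}}

Let $R$ and $R'$ be the right-hand side and the left-hand side of \eqref{global}. Join $(x,r)$ to $(y,s)$ by three segments in $\U$, passing through $(x,R)$ and $(y,R)$. By Lemma \ref{gauge} and Corollary \ref{engulf} this path has length $\lesssim R$ for $\|\cdot\|_0$. By \eqref{infinitesimal} its image has Euclidean length $\lesssim R$, so $R'\lesssim R$.

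For the converse we use the following remark. If $\Phi(x_1,r_1)$ and $\Phi(x_2,r_2)$ are at bounded hyperbolic distance, then $(x_1,r_1)$ and $(x_2,r_2)$ are at bounded Hilbert distance, and \eqref{distformula} gives $\varrho(x_1,x_2)\lesssim\max\{r_1,r_2\}$.

Let $K_0\geq1$ be such that $\varrho(a,c)\leq K_0(\varrho(a,b)+\varrho(b,c))$. For $i\geq0$ set
$$r_i:=\max\{(2K_0)^{-i}R',\,r\},\qquad x_i:=F_{r_i}^{-1}(F_r(x)).$$
Then $r_0=R'$, and $x_i=x$ for $i$ large. By the remark, $\varrho(x_i,x_{i+1})\lesssim(2K_0)^{-i}R'$. Hence
$$\varrho(x_0,x)\leq\sum_{i\geq0}K_0^{i+1}\varrho(x_i,x_{i+1})\lesssim R'.$$
In the same way $y_0:=F_{R'}^{-1}(F_s(y))$ satisfies $\varrho(y_0,y)\lesssim R'$. Finally the points $(F_r(x),R')$ and $(F_s(y),R')$ are at hyperbolic distance at most $1$, so $\varrho(x_0,y_0)\lesssim R'$. Therefore $R\lesssim R'$, and the proof of Theorem \ref{precise} is complete.

\subsection{Third step: proof of Theorem \ref{main}}\label{secconverse}

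Assume (1). By Lemma \ref{normalform} we may replace $\Omega$ by $\Omega_\varphi$. The diffeomorphism $\Phi$ of Theorem \ref{precise} is bi-Lipschitz. Formula \eqref{distformula} holds both for $\Omega_\varphi$ and for $\H^n$, and $\Phi$ preserves $r$, so \eqref{global} shows that $\Phi$ changes distances by a bounded amount. This proves (4). The implications $(4)\Rightarrow(3)\Rightarrow(2)$ are standard.

Assume (2), and let a line be tangent to $\partial\Omega$ at a point $\xi$. Cut $\Omega$ with a plane containing the line and an interior point. The Hilbert distance of the section is the restriction of $d_\Omega$, so it is Gromov hyperbolic. By Benoist's theorem in dimension two \cite{Ben03}, the boundary of the section is, in affine coordinates centered at $\xi$, the graph of a strictly convex $C^1$ function $g$ whose derivative is quasisymmetric. In particular
$$0<g'(2t)-g'(0)\leq C\,(g'(t)-g'(0))$$
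for small $t>0$. Iterating, $g'(t)-g'(0)$ is bounded from below by a positive multiple of a power of $t$. Hence the line has contact of finite order, and (1) holds.

Finally, a line having contact of infinite order with a compact real-analytic hypersurface would be contained in it, which is impossible. Hence real-analytic domains have finite type. \qed

\subsection{Examples and consequences}

Letting $r\to0$ in Theorem \ref{precise} we obtain the parametrization announced in the introduction.

\begin{corollary}\label{bregman}
Let $\varphi$ be normalized of finite type. There exists a homeomorphism $F$ of $\R^k$ such that, for all $x,y\in\R^k$,
$$|F(x)-F(y)|^2\approx\varphi(y)-\varphi(x)-d\varphi_x(y-x).$$
\end{corollary}

\begin{proof}
By \eqref{infinitesimal} we have $|\partial_rF_r|\lesssim1$, so $F_r$ converges uniformly to a map $F$. The estimate follows from \eqref{global}, and it shows that $F$ is injective and proper. Its image is closed, and it is dense because each $F_r$ is surjective.
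\end{proof}

\begin{remark}
Every bounded convex domain carries the Blaschke metric of its Cheng--Yau hyperbolic affine sphere, and Benoist--Hulin \cite{BH} proved that this Riemannian metric is bi-Lipschitz equivalent to the Hilbert metric. By Theorem \ref{main}, the affine sphere over a domain with $C^\infty$ boundary is bi-Lipschitz equivalent to $\H^n$ if and only if the domain has finite type.
\end{remark}

We end with the examples of finite smoothness. The obstruction that we use is the classical one for Rickman's rug, the product of a line and a snowflake (see \cite{Tukia}), in a discrete form.

\begin{proof}[Proof of Theorem \ref{sharp}]
Recall that $k=n-1\geq2$. In this proof constants depend only on $n$, $\ell$, and on the quasi-isometry introduced below.

\medskip\noindent{\it The domain.}
We first define a weight $w_0$ on $\R$, equal to $1$ outside the intervals $J_j:=[4^{-j},2\cdot4^{-j}]$, $j\geq2$. On $J_j$ we start from the constant $1$ and we repeat $j$ times the following operation: divide each current interval into four equal parts, and multiply the weight on them by $1,\frac32,\frac12,1$ respectively. The four factors have mean $1$, and the first and the last are equal to $1$. Hence the averages of $w_0$ on two adjacent $4$-adic intervals of the same length differ by a factor at most $3$, and $w_0\,dt$ is a doubling measure. Let $w$ be obtained by mollifying $w_0$ on each $J_j$ at scale $4^{-2j-1}$. Then $w\approx w_0$, $w$ is smooth outside $0$, it equals $1$ outside the intervals $J_j$, and $|w^{(i)}|\lesssim2^j4^{2ij}$ on $J_j$ for $i\leq\ell$. It follows that $t^{2\ell+2}w(t)$ is of class $C^\ell$.

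Choose a smooth function $g$ on $[0,\infty)$, equal to $(\rho-1)^{2\ell+2}$ on $[\frac34,\frac54]$, positive elsewhere, equal to $2$ outside $[\frac12,\frac32]$, and such that $\int_{1/2}^{3/2}g(\rho)w(\rho-1)\,d\rho=2$. Define $\psi$ by
$$\psi(0)=\psi'(0)=0,\qquad\psi''(\rho)=g(\rho)\,w(\rho-1),$$
and set $\varphi(x):=\psi(|x|)$. We have $\psi'(\rho)=2\rho$ outside $[\frac12,\frac32]$, so $\varphi$ is of class $C^\ell$ and differs from $|x|^2$ by a constant near infinity. Therefore $\Omega_\varphi$ is projectively equivalent to a bounded convex domain with $C^\ell$ boundary.

The measure $\mu:=\psi''\,d\rho$ is doubling. Indeed $g$ is essentially constant on an interval $I$ with $|I|\leq{\rm dist}(I,1)$, while $\mu(I)\approx\min\{|I|^{2\ell+3},|I|\}$ if $|I|\gtrsim{\rm dist}(I,1)$. For an interval $I$ set $\langle I\rangle:=(|I|\,\mu(I))^{1/2}$. If $x=\rho\omega$ and $y=\rho'\omega'$, with $|\omega|=|\omega'|=1$, and $I$ is the interval with endpoints $\rho,\rho'$, then
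\begin{equation}\label{radial}
\varrho(x,y)^2=\int_I|\rho'-t|\,d\mu(t)+\frac12\psi'(\rho)\rho'|\omega-\omega'|^2\approx\langle I\rangle^2+\rho\rho'|\omega-\omega'|^2.
\end{equation}
Since $\mu$ is doubling, $\varrho$ is a quasi-distance on the shell $\{\frac14\leq|x|\leq4\}$. Moreover $\varrho(x,y)\approx|x-y|$ if $|x-y|\gtrsim1$, or if one of $|x|,|y|$ is outside $[\frac12,\frac32]$. Hence $\varrho$ is a quasi-distance on $\R^k$, and $\Omega_\varphi$ is Gromov hyperbolic by Lemma \ref{distance}.

\medskip\noindent{\it The obstruction.}
Assume that $\Omega_\varphi$ is quasi-isometric to $\H^n$. Each $x\in\R^k$ defines a point of the Gromov boundary, the limit of $(x,r)$ as $r\to0$. By \eqref{distformula}, the Gromov product of two such points in the shell is $-\log\varrho(x,y)+O(1)$. A quasi-isometry between geodesic Gromov hyperbolic spaces induces a quasisymmetric homeomorphism between their boundaries endowed with visual metrics \cite[Section 6]{BS}. We thus obtain an injective map $G$ from the shell to the unit sphere $S^k$ such that
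\begin{equation}\label{qs}
\varrho(x,y)\lesssim\varrho(x,z)\quad\Longrightarrow\quad|G(x)-G(y)|\lesssim|G(x)-G(z)|.
\end{equation}

Set $(\beta_1,\dots,\beta_4):=\frac14\big(1,\sqrt{3/2},\sqrt{1/2},1\big)$. Since $\sum\beta_i<1$, there exists $s\in(0,1)$ with $\sum\beta_i^s=1$. Fix $j$, and let $J:=1+J_j$ and $R:=\langle J\rangle$. If $I\subset J$ is obtained by at most $j$ subdivisions into four parts, then $\langle I\rangle\approx R\,\beta(I)$, where $\beta(I)$ is the product of the numbers $\beta_i$ corresponding to the successive choices. Set $\delta:=\beta_2^j$, and subdivide $J$, stopping at each interval as soon as $\beta(I)\leq\delta$. This takes at most $j$ steps. We obtain a partition of $J$ by points $\rho_0<\dots<\rho_M$ into intervals with $\langle I\rangle\approx R\delta$. Since $\sum\beta(I)^s=1$, we have $M\lesssim\delta^{-s}$.

Choose an $R\delta$-separated set $A\subset S^{k-1}$ of diameter $\lesssim R$, with $\#A\gtrsim\delta^{-(k-1)}$, and consider the grid of the points $\rho_i\omega$, $0\leq i\leq M$, $\omega\in A$. By \eqref{radial} the grid has $\varrho$-diameter $\lesssim R$, and distinct points of it are at distance $\gtrsim R\delta$. Moreover $\varrho(\rho_i\omega,\rho_{i+1}\omega)\approx R\delta$ and $\varrho(\rho_0\omega,\rho_M\omega)\approx R$. Let $\Lambda>0$ be the diameter of the image of the grid under $G$, and set
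$$\lambda_{i,\omega}:=|G(\rho_i\omega)-G(\rho_{i+1}\omega)|,\qquad0\leq i<M.$$
By \eqref{qs} there is a constant $c>0$ such that the spherical caps with centers $G(\rho_i\omega)$ and radii $c\lambda_{i,\omega}$ are pairwise disjoint. Comparing areas, $\sum_{i,\omega}\lambda_{i,\omega}^k\lesssim\Lambda^k$. Again by \eqref{qs}, for each $\omega\in A$,
$$\Lambda\lesssim|G(\rho_0\omega)-G(\rho_M\omega)|\leq\sum_i\lambda_{i,\omega},$$
so $\sum_i\lambda_{i,\omega}^k\gtrsim\Lambda^kM^{1-k}$ by H\"older's inequality. Summing over $\omega$ we obtain
$$\delta^{-(1-s)(k-1)}\lesssim1,$$
which is false for large $j$.
\end{proof}

\begin{thebibliography}{88}

\bibitem{BaBo} Z. M. Balogh, M. Bonk, {\sl Gromov hyperbolicity and the Kobayashi metric on strictly pseudoconvex domains}, Comment. Math. Helv. {\bf 75} (2000), 504--533.

\bibitem{Ben03} Y. Benoist, {\sl Convexes hyperboliques et fonctions quasisym\'etriques}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 97} (2003), 181--237.

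\bibitem{Ben06} Y. Benoist, {\sl Convexes hyperboliques et quasiisom\'etries}, Geom. Dedicata {\bf 122} (2006), 109--134.

\bibitem{BH} Y. Benoist, D. Hulin, {\sl Cubic differentials and finite volume convex projective surfaces}, Geom. Topol. {\bf 17} (2013), 595--620.

\bibitem{Bernig} A. Bernig, {\sl Hilbert geometry of polytopes}, Arch. Math. {\bf 92} (2009), 314--324.

\bibitem{Birkes} D. Birkes, {\sl Orbits of linear algebraic groups}, Ann. of Math. {\bf 93} (1971), 459--475.

\bibitem{BS} M. Bonk, O. Schramm, {\sl Embeddings of Gromov hyperbolic spaces}, Geom. Funct. Anal. {\bf 10} (2000), 266--306.

\bibitem{BNW} J. Bruna, A. Nagel, S. Wainger, {\sl Convex hypersurfaces and Fourier transforms}, Ann. of Math. {\bf 127} (1988), 333--365.

\bibitem{CN} J. Cheeger, A. Naber, {\sl Lower bounds on Ricci curvature and quantitative behavior of singular sets}, Invent. Math. {\bf 191} (2013), 321--339.

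\bibitem{CV04} B. Colbois, P. Verovic, {\sl Hilbert geometry for strictly convex domains}, Geom. Dedicata {\bf 105} (2004), 29--42.

\bibitem{CV11} B. Colbois, P. Verovic, {\sl Hilbert domains quasi-isometric to normed vector spaces}, arXiv:0804.1619.

\bibitem{Foertsch} T. Foertsch, {\sl On rough-isometry classes of Hilbert geometries}, Pacific J. Math. {\bf 245} (2010), no. 2.

\bibitem{Gressman} P. T. Gressman, {\sl On the Oberlin affine curvature condition}, Duke Math. J. {\bf 168} (2019), 2075--2126.

\bibitem{KN} A. Karlsson, G. A. Noskov, {\sl The Hilbert metric and Gromov hyperbolicity}, Enseign. Math. {\bf 48} (2002), 73--89.

\bibitem{Kempf} G. R. Kempf, {\sl Instability in invariant theory}, Ann. of Math. {\bf 108} (1978), 299--316.

\bibitem{NSW} A. Nagel, E. M. Stein, S. Wainger, {\sl Balls and metrics defined by vector fields I: Basic properties}, Acta Math. {\bf 155} (1985), 103--147.

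\bibitem{Schulz} H. Schulz, {\sl Convex hypersurfaces of finite type and the asymptotics of their Fourier transforms}, Indiana Univ. Math. J. {\bf 40} (1991), 1267--1275.

\bibitem{Semmes} S. Semmes, {\sl On the nonexistence of bilipschitz parameterizations and geometric problems about $A_\infty$-weights}, Rev. Mat. Iberoamericana {\bf 12} (1996), 337--410.

\bibitem{Tukia} P. Tukia, {\sl A quasiconformal group not isomorphic to a M\"obius group}, Ann. Acad. Sci. Fenn. Ser. A I Math. {\bf 6} (1981), 149--160.

\bibitem{Vernicos} C. Vernicos, {\sl Lipschitz characterisation of polytopal Hilbert geometries}, arXiv:0812.1032.

\end{thebibliography}
\end{document}
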